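\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}

\title{On the convergence of discrete analogues\\ of the Kaup--Kupershmidt equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\begin{quote}
\noindent{\bf Abstract.}
The five-point lattice of Garifullin and Yamilov and its extensions of arbitrary order turn into the Kaup--Kupershmidt equation under a formal expansion in the lattice step $\ep$. We prove that their solutions converge as well. The convergence holds in $H^s$, $s>7/2$, for data of any size and on every compact interval of existence of the limit solution, that is, for lattice times of order $\ep^{-5}$. For smooth data the error is $O(\ep^2)$, and this order is exact. The proof extends to a wide class of lattices with a fifth order limit. We also show that the corresponding statement is false for an integrable seven-point discretization of the Sawada--Kotera equation.

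\medskip
\noindent{\bf Keywords:} differential-difference equation, continuous limit, Kaup--Kupershmidt equation, resonance, modified energy

\medskip
\noindent{\bf Mathematics Subject Classification:} 37K60, 37K10, 35Q53
\end{quote}}

\section{Introduction}

The subject of this paper is the lattice equation
\begin{equation}\label{gy}
u_{n,t}=(1-u_n^2)\left(u_{n+2}\sqrt{1-u_{n+1}^2}-u_{n-2}\sqrt{1-u_{n-1}^2}\right)
\end{equation}
for a real function $u_n(t)$, $n\in\mathbb Z$, with $|u_n|<1$. It was found in the symmetry classification \cite{gyl}. Garifullin and Yamilov \cite{gy} write it with $\sqrt{u_n^2-1}$, which changes the time by a factor $\pm i$. They constructed an $L-A$ pair and conservation laws for it, and found that its continuous limit is the Kaup--Kupershmidt equation
\begin{equation}\label{kk}
U_\tau=U_{xxxxx}+5UU_{xxx}+\frac{25}2U_xU_{xx}+5U^2U_x.
\end{equation}
Up to the change $u\to iu$, Mikhailov, Novikov and Wang \cite{mnw} included \eqref{gy} in the family
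\begin{equation}\label{fam}
u_{n,t}=\rho_n^2\Big(u_{n+m}\prod_{j=1}^{m-1}\rho_{n+j}-u_{n-m}\prod_{j=1}^{m-1}\rho_{n-j}\Big),\qquad \rho_n=\sqrt{1-u_n^2},\quad m\ge2,
\end{equation}
and gave a Lax representation for every $m$. Peroni and Wang \cite{pw} found a recursion operator and a bi-Hamiltonian structure for \eqref{gy}. They also pointed out that all the equations \eqref{fam} have the limit \eqref{kk}.

These limits are formal: a slowly varying function is substituted into the lattice, and the leading Taylor coefficient is kept. As far as we know, convergence of solutions has not been proved for any $m$. Such theorems exist for the KdV and modified KdV limits of the Fermi--Pasta--Ulam, Toda and Ablowitz--Ladik lattices \cite{sw,hky,kl,kovw}, where the time scale is $\ep^{-3}$.

Two new difficulties arise for \eqref{fam}. First, the direct energy estimate allows errors to grow like $\exp(C\ep^3t)$, whereas the evolution \eqref{kk} becomes visible only at $t\sim\ep^{-5}$. Second, for $m\ge3$ some short waves have the same group velocity as the long wave and stay in contact with it. We shall see that such a resonance can destroy the convergence even in an integrable lattice.

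In Section \ref{s2} we state the convergence theorem for all $m$ and find a cancellation that takes place at every resonance of \eqref{fam}. In Section \ref{s3} we use it to construct an almost conserved energy, and in Section \ref{s4} we prove the theorem. Section \ref{s5} treats other lattices. There we justify the remaining three continuous limits listed in \cite{gy} and give the counterexample.

\section{Continuous limit}\label{s2}

Let $\rho_*=(m-1)/(m+1)$ and
\[
a=\frac{2\sqrt m}{m+1},\qquad A=\frac{\sqrt m\,(m-1)^2}{12(m+1)},\qquad c=-2m\rho_*^m,\qquad c_0=\frac{m^3(m^2-1)}{180}\rho_*^m.
\]
In the normalization of \cite{pw}, the formal limit is given by the substitution
\begin{equation}\label{sub}
u_n(t)=a-A\ep^2\,U\big(c_0\ep^5t,\ \ep(n+ct)\big).
\end{equation}
Every solution of \eqref{fam} with $u-a\in\ell^2$ has exactly the form \eqref{sub}, with a unique function $U=U^\ep(\tau,\cdot)\in L^2(\mathbb R)$ whose Fourier transform is supported in $[-\pi/\ep,\pi/\ep]$.

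\begin{theorem}\label{t1}
Let $m\ge2$, $s>7/2$, $\tau_0>0$, and let $U\in C([0,\tau_0];H^s(\mathbb R))$ be a real solution of \eqref{kk}. Take any real initial data for \eqref{fam} such that $U^\ep(0)\to U(0)$ in $H^s$ as $\ep\to0$. Then for small $\ep$ the lattice solution exists for $0\le c_0\ep^5t\le\tau_0$, and the following statements hold, with suprema taken over $[0,\tau_0]$.
\begin{itemize}
\item[(i)] $\sup\|U^\ep-U\|_{H^s}\to0$.
\item[(ii)] If $0\le r<s-7/2$ and $\nu=\min\{2,(s-r-3)/2\}$, then
\[
\sup\|U^\ep-U\|_{H^r}\le C\big(\|U^\ep(0)-U(0)\|_{H^r}+\ep^\nu\big).
\]
\item[(iii)] If $s>7$ and $U(0)\not\equiv0$ has compact support, then
\[
\liminf_{\ep\to0}\ep^{-2}\sup\|U^\ep-U\|_{L^2}>0.
\]
\end{itemize}
\end{theorem}

Here and below the constants $C$ do not depend on $\ep$. Every real $U(0)\in H^s$ generates a solution for some $\tau_0>0$, since the equations \eqref{lim} below are locally well posed in $H^s$, $s\ge2$ \cite{kp}.

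The simplest lattice data are given by \eqref{sub} at $t=0$. For them the Poisson summation formula and the Cauchy--Schwarz inequality give $\|U^\ep(0)-U(0)\|_{H^r}=o(\ep^{s-r})$, $0\le r\le s$. So for $s\ge8$ statement (ii) with $r=1$ shows that \eqref{sub} holds with an error $O(\ep^4)$, uniformly in $n$ and on the whole time interval.

We now list the properties on which the proof rests. Put $v=u-a$ and write the equation as
\begin{equation}\label{gen}
v_{n,t}=\cF(v)_n=F(v_{n+m},\dots,v_{n-m}).
\end{equation}
\begin{itemize}
\item[(P1)] $F$ is real analytic near zero and changes sign when the order of its arguments is reversed.
\end{itemize}
The Taylor term of degree $j$ in $\cF$ is a symmetric $j$-linear form. It sends $e^{ik_1n},\dots,e^{ik_jn}$ to $if_j(k_1,\dots,k_j)e^{i(k_1+\dots+k_j)n}$. By (P1) the symbol $f_j$ is a real odd trigonometric polynomial. We write $\omega,q,p$ for $f_1,f_2,f_3$, and $Q,P$ for the quadratic and cubic forms.
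\begin{itemize}
\item[(P2)] $\omega(k)=ck+c_0k^5+O(k^7)$ with $c_0\ne0$, and $q=O(|k|^3)$.
\end{itemize}
In this case there are constants $c_1,c_2,c_3$ such that
\[
q=-\frac{c_1}2(k_1^3+k_2^3)-\frac{c_2}2k_1k_2(k_1+k_2)+O(|k|^5),\qquad p=\frac{c_3}3(k_1+k_2+k_3)+O(|k|^3).
\]
The substitution $v_n=\ep^2V(\ep^5t,\ep(n+ct))$ then leads formally to
\begin{equation}\label{lim}
V_\tau=K(V)=c_0V_{xxxxx}+c_1VV_{xxx}+c_2V_xV_{xx}+c_3V^2V_x.
\end{equation}

The action of a long wave on a short wave with wave number $k$ is described by three functions:
\[
\alpha(k)=q(k,0),\qquad \beta(k)=\frac{\partial}{\partial l}\,q(k-l/2,l)\Big|_{l=0},\qquad \gamma(k)=\omega'(k)-c.
\]
Here $\alpha$ is odd and $\beta,\gamma$ are even. We call a real zero $k\notin2\pi\mathbb Z$ of $\gamma$ a \emph{resonance}.
\begin{itemize}
\item[(P3)] At every resonance the orders of vanishing satisfy $\operatorname{ord}\beta\ge\min\{\operatorname{ord}\alpha,\operatorname{ord}\gamma\}$.
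\end{itemize}

\begin{lemma}\label{l1}
Equation \eqref{fam} has the properties {\rm(P1)--(P3)}, and $\omega^{(7)}(0)\ne0$. Its limit \eqref{lim} is equation \eqref{kk} for the function $U$ defined by $V(\tau,x)=-AU(c_0\tau,x)$.
\end{lemma}

\begin{proof}
Property (P1) is evident. We compute first in the variable $z_n=\log(\rho_n/\rho_*)$, in which
\[
z_{n,t}=\sigma_{n-m}-\sigma_n,\qquad \sigma_n=u_n\rho_{n+1}\cdots\rho_{n+m-1}u_{n+m}.
\]
Put $\kappa=a^2\rho_*^{m-1}$, $S_0=(m^2-1)/(2m)$ and
\[
E(k)=\sin\frac{mk}2\cot\frac k2-m\cos\frac{mk}2=\frac{m^2S_0}6k^2\Big(1-\frac{3m^2-2}{120}k^2+\dots\Big).
\]
We have $\log(u_n/a)=-\frac{(m-1)^2}{4m}z_n-\frac14S_0^2z_n^2+O(z_n^3)$. So the linear part of $\log(\sigma_n/\kappa)$ multiplies $e^{ikn}$ by $e^{imk/2}S(k)$, where
\[
S(k)=\frac{\sin((m-1)k/2)}{\sin(k/2)}-\frac{(m-1)^2}{2m}\cos\frac{mk}2=E(k)+S_0\cos\frac{mk}2.
\]
Expanding $\sigma_n$ to second order, we obtain
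\begin{align*}
\omega(k)&=-2\kappa S(k)\sin\frac{mk}2,\\
q(k_1,k_2)&=-\kappa\sin\frac{m(k_1+k_2)}2\Big(S(k_1)S(k_2)-S_0^2\cos\frac{m(k_1+k_2)}2\Big).
\end{align*}
In particular, $\beta=\frac12\alpha'+\kappa S_0S'\sin\frac{mk}2$. The identity $E'=mS_0\sin\frac{mk}2-\frac12E\cot\frac k2$ now gives $\omega'=\kappa(E^2-mS_0)$ and
\begin{equation}\label{abg}
\gamma=\kappa E^2,\qquad \alpha=-\kappa S_0E\sin\frac{mk}2,\qquad \beta=-\frac{\kappa S_0}4E\Big(E+2m\cos\frac{mk}2\Big).
\end{equation}
At a resonance $E=0$. Then $\sin\frac{mk}2\ne0$, since otherwise $E=\pm m$. Hence $\beta/\alpha$ is regular there, which proves (P3).

The expansions of $E$ and of $S=S_0(1+m^2k^2/24+\dots)$ give (P2) with the stated $c$ and $c_0$. They also give $\omega^{(7)}(0)\ne0$, $c_1=30c_0/m$ and $c_2=75c_0/m$. To find $c_3$, linearize at a constant solution $z$. The slope of the dispersion law at $k=0$ is $c+c_3z^2+O(z^3)$, and it equals
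\[
-m\frac d{dz}\big(\rho_*^{m-1}e^{(m-1)z}-\rho_*^{m+1}e^{(m+1)z}\big).
\]
Thus $c_3=180c_0/m^2$, and $z=\frac m6\ep^2U$ leads to \eqref{kk}.

Finally, $v=-\frac{6A}m(z+\varkappa z^2+\dots)$ with a constant $\varkappa$. The change $z\to z+\varkappa z^2+\dots$ preserves the dispersion laws of constant solutions, hence $\omega$ and $c_3$. It adds
\[
\varkappa\big(\omega(k_1)+\omega(k_2)-\omega(k_1+k_2)\big)=O(|k|^5)
\]
to $q$. So it preserves $c_1,c_2,\alpha,\gamma$ and replaces $\beta$ by $\beta-\varkappa\gamma$. Neither this change nor the constant factor affects (P2) or (P3).
\end{proof}

Since $E=-2\sin\frac k2\,\frac d{dk}\frac{\sin(mk/2)}{\sin(k/2)}$, Rolle's theorem gives at least $m-2$ resonances in $(0,2\pi)$. At each of them $\alpha$ vanishes too, so the factor $E$ in $\beta$ is essential for (P3).

\section{Energy estimate}\label{s3}

From now on we use only (P1)--(P3), and $\ep$ is small. We linearize \eqref{gen} in the paradifferential manner \cite{bony} and add a cubic correction to the energy, as Kwon \cite{kwon} did for continuous fifth order KdV equations. On the lattice this correction has the denominator $\gamma$ and is singular at the resonances. We remove the singularities by choosing a special weight in the quadratic part of the energy.

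Let $v_n=\int_{-\pi}^\pi\hat v(k)e^{ikn}dk$, and let $f(D)$ denote multiplication of $\hat v$ by $f(k)$. Put
\[
\delta(k)=2|\sin(k/2)|,\qquad \jb k=(\ep^2+\delta(k)^2)^{1/2},\qquad [v]_j=\int_{-\pi}^{\pi}\jb k^j|\hat v(k)|\,dk.
\]
Note that $\jb{k+l}\le\jb k+\delta(l)$, and that $[v]_3\le B\ep^5$ implies $[v]_j\le B\ep^{2+j}$ for $0\le j\le3$.

A \emph{weight} is a smooth nondecreasing function $\Theta:[1,\infty)\to[1,\infty)$ such that $(x\partial_x)^j\log\Theta(x)$ is bounded for each $j\ge1$. We set
\[
\|v\|_\Theta=\ep^{-3/2}\|\Theta(\jb D/\ep)v\|_{\ell^2}
\]
and write $\|v\|_s$ when $\Theta(x)=x^s$. If $v_n=\ep^2V(\ep n+x_0)$ and $\hat V$ is supported in $[-\pi/\ep,\pi/\ep]$, then $\|v\|_s$ and $\|V\|_{H^s}$ are equivalent uniformly in $\ep$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{emb}
[v]_j\le C\ep^{2+j}\|v\|_s,\qquad s>j+1/2.
\end{equation}

Let $\Sigma^j$ be the class of real smooth functions $b(k',k)$ on the torus, depending on $\ep$, with two properties. They vanish unless $1/2\le\jb{k'}/\jb k\le2$, and their derivatives of each order $j'\ge0$ are $O(\jb k^{j-j'})$ uniformly in $\ep$. This class is preserved by the transposition $b^\top(k',k)=b(k,k')$. Multiplication by a real trigonometric polynomial with a zero of order $j'$ at the origin maps $\Sigma^j$ into $\Sigma^{j+j'}$. Define
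\[
\widehat{\Op(f,b)w}(k')=\int_{-\pi}^{\pi} b(k',k)\hat f(k'-k)\hat w(k)\,dk.
\]
For real $f$ the adjoint operator is $\Op(f,b^\top)$. Young's inequality gives
\begin{equation}\label{young}
|b(k',k)|\le C\jb{k'-k}^j\quad\Longrightarrow\quad\|\Op(f,b)\|_{\ell^2\to\ell^2}\le C[f]_j.
\end{equation}

Fix a smooth function $\chi_0$ equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. Then $\chi(k',k)=\chi_0(\delta(k'-k)/\jb k)$ belongs to $\Sigma^0$. The principal part of the linearization of \eqref{gen} is
\[
\cL_v=i\omega(D)+i\Op(v,b_0)+i\Op(v^2,e_0),
\]
where $b_0=2q(k,k'-k)\chi\in\Sigma^3$ and $e_0=3p(k,0,0)\chi\in\Sigma^1$.

\begin{lemma}\label{l2}
Let $v$ be a real $\ell^2$ solution of \eqref{gen} with $[v]_3\le B\ep^5$ on $[0,t_0]$, and let $w_t=\cL_vw+f$. Then for every weight $\Theta$
\[
\|w(t)\|_\Theta\le Ce^{C\ep^5t}\Big(\|w(0)\|_\Theta+\int_0^t\|f\|_\Theta\,dt'\Big),\qquad 0\le t\le t_0,
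\]
where $C$ depends only on $F$, $B$ and $\Theta$.
\end{lemma}

\begin{proof}
\emph{The quadratic part of the energy.} There are smooth real $2\pi$-periodic functions $\mu$ (odd) and $h_0$ (even) such that
\[
\beta+\mu\alpha=h_0\gamma/\delta^2.
\]
Indeed, near a resonance this equation is solvable by (P3). Near any other point we take $\mu=0$; at $k=0$ this is possible because $\beta=O(k^2)$ and $\gamma\sim5c_0k^4$. We join the local solutions by a partition of unity, and then take the odd part of $\mu$ and the even part of $h_0$.

Put $\theta(k)=\log\Theta(\jb k/\ep)$, so that $\theta^{(j)}=O(\jb k^{-j})$ for $j\ge1$. Let $\zeta$ be a fixed smooth even periodic function, equal to $1$ near zero, whose support contains no resonance. Define $\vartheta$ by
\[
\vartheta'=\zeta\theta'+\mu,\qquad \vartheta(0)=\theta(0).
\]
It is periodic because $\vartheta'$ is odd, and $\vartheta-\theta$ is bounded uniformly in $\ep$. Moreover,
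\begin{equation}\label{hom}
\beta+\vartheta'\alpha=h\gamma/\delta^2,\qquad h=h_0+\zeta\theta'\alpha\delta^2/\gamma,\qquad h^{(j)}=O(\jb k^{-j}),\quad j\ge0.
\end{equation}
It suffices to estimate $y=e^{\vartheta(D)}w$ in $\ell^2$. We have $y_t=\mathcal Ay+e^{\vartheta(D)}f$, where
\[
\mathcal A=i\omega(D)+i\Op(v,b)+i\Op(v^2,e_1),\qquad (b,e_1)=e^{\vartheta(k')-\vartheta(k)}(b_0,e_0)\in\Sigma^3\times\Sigma^1.
\]

\emph{The correction.} For a constant $N\ge1$ put
\[
g_0(k',k)=\frac{2h(k)\chi(k',k)}{N^2\ep^2+\delta(k)^2},\qquad g=g_0+g_0^\top\in\Sigma^{-2},\qquad G=\Op(v,g).
\]
The operator $G$ is self-adjoint, and $\|G\|\le CB/N^2$ with $C$ independent of $N$. Fix $N$ so that $\|G\|\le1/2$. Then the energy $((1+G)y,y)$ is equivalent to $\|y\|_{\ell^2}^2$. By Gronwall's inequality, it remains to show that
\[
\mathcal D=G_t+(1+G)\mathcal A+\mathcal A^*(1+G)
\]
has norm $O(\ep^5)$. We have the exact decomposition
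\begin{align*}
\mathcal D={}&i\Op(v,d)+i\Op(v^2,e_1-e_1^\top)+\Op\big(\cF(v)-i\omega(D)v,\,g\big)\\
&+i\big(G\Op(v,b)-\Op(v,b^\top)G\big)+i\big(G\Op(v^2,e_1)-\Op(v^2,e_1^\top)G\big),
\end{align*}
where
\[
d=b-b^\top+g\Phi,\qquad \Phi(k',k)=\omega(k'-k)+\omega(k)-\omega(k').
\]
We estimate these five terms in turn.

1. The function $\Phi$ is antisymmetric and has a fifth order zero at the origin. So $d$ is antisymmetric and belongs to $\Sigma^3$. In particular, its third derivatives are uniformly bounded. Since $d(k+l/2,k-l/2)$ is odd in $l$, Taylor's formula gives
\[
d(k+l/2,k-l/2)=l\,d_1(k)+O(|l|^3),\qquad |l|\le\pi.
\]
Near the diagonal $\chi=1$. Hence, by the definitions of $\alpha,\beta,\gamma$ and by \eqref{hom},
\[
d_1=4(\beta+\vartheta'\alpha)-g(k,k)\gamma=\frac{4N^2\ep^2h\gamma}{\delta^2(N^2\ep^2+\delta^2)}=O(\ep^2),
\]
as $\gamma=O(\delta^4)$. Thus $|d|\le C\jb{k'-k}^3$, and by \eqref{young} the norm is at most $C[v]_3\le C\ep^5$.

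2. The function $e_1-e_1^\top$ has a bounded gradient and vanishes on the diagonal. So the norm is at most $C[v^2]_1\le C[v]_0[v]_1\le C\ep^5$.

3. By (P1) and (P2),
\[
[\cF(v)-i\omega(D)v]_0\le C\big([v]_3[v]_0+[v]_1[v]_0^2+[v]_0^4\big)\le C\ep^7.
\]
Since $|g|\le C\ep^{-2}$, the norm is $O(\ep^5)$.

4. This operator sends $\hat y$ to
\[
i\iint\big(g(k'',k')b(k',k)-b(k',k'')g(k',k)\big)\hat v(k''-k')\hat v(k'-k)\hat y(k)\,dk\,dk'.
\]
The orders of $g$ and $b$ add up to $1$, so the expression in brackets has a bounded gradient. It vanishes at $k=k'=k''$ and is therefore $O(\jb{k''-k'}+\jb{k'-k})$. The norm is at most $C[v]_0[v]_1\le C\ep^5$.

5. Here the analogous products of $g$ and $e_1$ are $O(\jb{k'}^{-1})$. The norm is at most $C\ep^{-1}[v]_0^3\le C\ep^5$.
\end{proof}

Next we estimate the terms omitted in $\cL_v$.

\begin{lemma}\label{l3}
If $[v]_3\le B\ep^5$, then for every weight $\Theta$
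\begin{equation}\label{pa}
\|\cF(v)-\cL_vv\|_\Theta\le C\ep^5\|v\|_\Theta.
\end{equation}
If $r\ge0$, $[v]_{3+r}+[\tilde v]_{3+r}\le B\ep^{5+r}$ and $w=v-\tilde v$, then
\begin{equation}\label{pb}
\|\cF(v)-\cF(\tilde v)-\cL_vw\|_r\le C\ep^5\|w\|_r.
\end{equation}
\end{lemma}

\begin{proof}
The quadratic and cubic parts in \eqref{pa} have the symmetrized symbols
\begin{gather*}
q(k_1,k_2)\big(1-\chi(k_1+k_2,k_1)-\chi(k_1+k_2,k_2)\big),\\
p(k_1,k_2,k_3)-\sum_{j=1}^3p(k_j,0,0)\chi(k_1+k_2+k_3,k_j).
\end{gather*}
Order the frequencies so that $\jb{k_1}\ge\jb{k_2}\ge\dots$. The first symbol vanishes when $\jb{k_2}\le\jb{k_1}/4$, so it is $O(\jb{k_2}^3)$. The second is $O(\jb{k_2})$, because $p$ is Lipschitz, $p(0)=0$, and $\chi(k_1+k_2+k_3,k_1)\ne1$ implies $\jb{k_1}\le8\jb{k_2}$.

Since $\Theta(\jb{k_1+\dots+k_j}/\ep)\le j^C\Theta(\jb{k_1}/\ep)$, Young's inequality bounds these two parts by $C([v]_3+[v]_1[v]_0)\|v\|_\Theta$. In the same way, by analyticity, the term of degree $j\ge4$ is bounded by $C^j[v]_0^{j-1}\|v\|_\Theta$. Summation gives \eqref{pa}.

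The quadratic and cubic parts in \eqref{pb} are
\begin{gather*}
\big(2Q(w,v)-i\Op(v,b_0)w\big)-Q(w,w),\\
\big(3P(w,v,v)-i\Op(v^2,e_0)w\big)-3P(w,w,v)+P(w,w,w).
\end{gather*}
In each of these five terms let $k_1$ now be the frequency of the factor $w$, or the lowest one if there are several such factors. As before, the symbol is $O(\jb{k_2}^3)$ in the quadratic terms and $O(\jb{k_2}+\jb{k_3})$ in the cubic ones. We use the inequality
\[
\jb{k_1+\dots+k_j}/\ep\le j\,(\jb{k_1}/\ep)\cdots(\jb{k_j}/\ep)
\]
and estimate the Fourier transform of the first factor in $L^2$ and those of the others in $L^1$. This gives $C\ep^5\|w\|_r$. A term of degree $j\ge4$ is a sum of products each containing a factor $w$, and is bounded by $C^j\ep^{2j-2}\|w\|_r$.
\end{proof}

\section{Convergence of solutions}\label{s4}

We now prove Theorem \ref{t1}. By Lemma \ref{l1} we may work with a solution $V\in C([0,\tau_1];H^s)$ of \eqref{lim}, where now $\tau=\ep^5t$ and $\tau_1=\tau_0/c_0$. The \emph{profile} of a sequence $v(t)$ is the function $V^\ep$ with spectrum in $[-\pi/\ep,\pi/\ep]$ such that $v_n=\ep^2V^\ep(\tau,\ep(n+ct))$.

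\emph{An approximate solution.} Let $\Pi_J$ be the Fourier projection onto $|\xi|\le J$. Take $J=\ep^{-1/2}$, and let $\tilde v$ be the sequence with the profile $W=\Pi_JV$. Denote by $Z$ the profile of $\ep^{-5}(\cF(\tilde v)-\tilde v_t)$. As $4J<\pi/\ep$, there is no aliasing in the terms of degree at most four. Hence, in $H^r$,
\begin{equation}\label{res}
Z=\big(K_\ep(W)-K(W)\big)+\big(K(W)-\Pi_JK(V)\big)+O(\ep^3).
\end{equation}
Here $K_\ep$ is the sum of the multilinear operators with the symbols $\ep^{2j-7}f_j(\ep\xi)$, $j=1,\dots,4$, in which $f_1(k)$ is replaced by $\omega(k)-ck$. The remainder comes from the degrees $j\ge5$ and is bounded by $C\ep^{-5}[\tilde v]_0^4\|\tilde v\|_r$.

By (P2) and the oddness of $f_j$, the symbols of degree $j$ in $K_\ep$ and $K$ differ by $O(\ep^2|\xi|^{9-2j})$. So the first bracket in \eqref{res} is bounded by $C\ep^2\|W\|_{H^{r+7}}\le C\ep^\nu$. In the second bracket the linear terms cancel. The nonlinear part of $K$ maps $H^s$ to $H^{s-3}$, and is Lipschitz from bounded sets of $H^{r+3}$ to $H^r$. Therefore this bracket is $O(J^{r+3-s})$, and
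\begin{equation}\label{cons}
\|\cF(\tilde v)-\tilde v_t\|_r\le C\ep^{5+\nu},\qquad \|V-W\|_{H^r}\le C\ep^{(s-r)/2}.
\end{equation}

\emph{Existence and statement} (ii). Equation \eqref{gen} is an ordinary differential equation in a ball of $\ell^2$, and $\|v\|_{\ell^2}=\ep^{3/2}\|v\|_0$. So its solution continues as long as $\|v\|_0$ stays below a fixed constant.

Fix $s'\in(7/2,s)$ and put $w=v-\tilde v$. By assumption, $\|w(0)\|_s\to0$. Let $[0,t_0]\subset[0,\tau_1\ep^{-5}]$ be the largest interval on which $\|w\|_{s'}\le1$. On it $[v]_3+[\tilde v]_3\le B\ep^5$ by \eqref{emb}, with $B$ independent of $\ep$. Lemma \ref{l2}, estimate \eqref{pa} and Gronwall's inequality give, for every weight,
\begin{equation}\label{bound}
\|v(t)\|_\Theta\le C\|v(0)\|_\Theta,\qquad 0\le t\le t_0.
\end{equation}
In particular, $\|v\|_s\le C$. So the hypothesis of \eqref{pb} holds for $0\le r<s-7/2$. We apply Lemma \ref{l2} to
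\begin{equation}\label{weq}
w_t=\cL_vw+\big(\cF(v)-\cF(\tilde v)-\cL_vw\big)+\big(\cF(\tilde v)-\tilde v_t\big).
\end{equation}
With \eqref{pb}, \eqref{cons} and Gronwall's inequality this gives
\begin{equation}\label{err}
\|w(t)\|_r\le C(\|w(0)\|_r+\ep^\nu),\qquad 0\le t\le t_0.
\end{equation}
Thus $\|w\|_0\to0$ and $\|w\|_s\le C$, uniformly on $[0,t_0]$. By interpolation $\|w\|_{s'}\to0$, so $t_0=\tau_1\ep^{-5}$ for small $\ep$. Now \eqref{err} and \eqref{cons} prove (ii).

\emph{Statement} (i). We use a slowly growing weight, as in \cite{kt}. Along any sequence $\ep\to0$ the functions $V^\ep(0)$ form a precompact set in $H^s$. Hence there are numbers $R_j\ge1$ with $R_{j+1}\ge2R_j$ such that, for all these functions, the squared $H^s$ norm of the part with $\sqrt{1+\xi^2}\ge R_j$ is at most $2^{-j}$. Let $\psi$ be smooth and nondecreasing, with $\psi=0$ on $[0,1]$ and $\psi=1$ on $[2,\infty)$. Then
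\[
\Theta(x)=x^s\Big(1+\sum_{j\ge1}\psi(x/R_j)\Big)
\]
is a weight, and $\|v(0)\|_\Theta^2\le C\sum_{j\ge0}(j+1)^22^{-j}$. Since $\Theta(x)/x^s\to\infty$, the bound \eqref{bound} shows that $\|(1-\Pi_\Lambda)V^\ep\|_{H^s}\to0$ as $\Lambda\to\infty$, uniformly in $\tau$ and along the sequence. The same is true for $V$ by continuity in $\tau$. Together with the convergence in $L^2$, this proves (i).

\emph{Statement} (iii). Let $s>7$ and $r=0$. The second bracket in \eqref{res} is then $o(\ep^2)$. We keep one more Taylor term of each symbol in the first bracket. By dominated convergence, $\ep^{-2}Z\to K_7(V)$ in $L^2$ for each $\tau$, with a bound uniform in $\tau$. Here
\[
K_7(V)=-\frac{\omega^{(7)}(0)}{7!}\,\partial_x^7V+\dots,
\]
and the dots denote a polynomial in $V,\dots,\partial_x^5V$ with terms of degrees $2$, $3$, $4$.

Fix $\Lambda>0$. For $|k'|\le\Lambda\ep$ we have $\omega(k')-ck'=O(\ep^5)$, $b_0=O(\ep^3)$ and $e_0=O(\ep)$. So \eqref{weq} and \eqref{pb} imply that $Y=V^\ep-W$ satisfies
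\[
\|\Pi_\Lambda(Y_\tau-Z)\|_{L^2}\le C_\Lambda\|Y\|_{L^2}.
\]
Suppose that (iii) fails. Then $\sup\|Y\|_{L^2}=o(\ep^2)$ along a sequence. We integrate in $\tau$, divide by $\ep^2$ and pass to the limit. This gives $\int_0^\tau\Pi_\Lambda K_7(V)\,d\tau'=0$ for all $\tau$ and $\Lambda$, hence $K_7(V(0))=0$. Since $\omega^{(7)}(0)\ne0$, this is an ordinary differential equation in $x$ solved for the highest derivative. By the uniqueness theorem, its only compactly supported solution is zero. This contradiction completes the proof. \qed

\section{Discussion of the scheme}\label{s5}

Sections \ref{s3} and \ref{s4} used equation \eqref{fam} only through Lemma \ref{l1}. We have therefore proved a more general statement.

\begin{theorem}\label{t2}
For any lattice \eqref{gen} with the properties {\rm(P1)--(P3)}, the existence statement and parts {\rm(i), (ii)} of Theorem \ref{t1} hold for the profiles $V^\ep$ and the solutions $V$ of \eqref{lim}. If $\omega^{(7)}(0)\ne0$, then {\rm(iii)} holds too.
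\end{theorem}

For a five-point lattice, (P2) forces $\gamma=20c_0(1-\cos k)^2$. There are no resonances, and $\omega^{(7)}(0)\ne0$, so (P1) and (P2) suffice. This covers the equations of Tsujimoto and Hirota \cite{th} and of Adler \cite{adler}:
\begin{align}
u_{n,t}&=u_n^2(u_{n+2}u_{n+1}-u_{n-1}u_{n-2})-u_n(u_{n+1}-u_{n-1}),\label{dsk}\\
u_{n,t}&=(u_n+1)\Big(\frac{u_{n+2}u_n(u_{n+1}+1)^2}{u_{n+1}}-\frac{u_{n-2}u_n(u_{n-1}+1)^2}{u_{n-1}}\notag\\
&\hspace{5cm}+(1+2u_n)(u_{n+1}-u_{n-1})\Big).\label{rat}
\end{align}
Their Taylor expansions at the following constants $u=a$ satisfy (P2):
\[
\begin{array}{c|c|cccc|l}
\text{lattice}&a&c_0&c_1&c_2&c_3&\text{limit}\\\hline
\eqref{dsk}&1/3&2/135&2/3&2/3&6&\text{Sawada--Kotera, } U=9V\\
\eqref{rat}&-2/3&2/135&2/3&2/3&6&\text{Sawada--Kotera, } U=9V\\
\eqref{rat}&-4/3&-2/135&2/3&5/3&-6&\text{Kaup--Kupershmidt, } U=-9V
\end{array}
\]
The Sawada--Kotera equation is \eqref{kk} with $25/2$ replaced by $5$. Thus solutions converge in all four continuous limits listed in \cite{gy}.

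For longer lattices (P3) cannot be omitted. Consider the integrable equation of Adler and Postnikov \cite{ap}
\begin{equation}\label{seven}
u_{n,t}=u_n^2(u_{n+3}u_{n+2}u_{n+1}-u_{n-1}u_{n-2}u_{n-3})-u_n(u_{n+2}u_{n+1}-u_{n-1}u_{n-2}).
\end{equation}
In the variable $v_n=\log 2u_n$ its symbols are
\begin{gather*}
\omega=\tfrac18(\sin3k-3\sin2k-3\sin k),\\
q=\sin\frac{3(k_1+k_2)}2\cos\frac{k_1}2\cos\frac{k_2}2\,(\cos k_1\cos k_2-1).
\end{gather*}
Properties (P1) and (P2) hold with $c=-3/4$ and $(c_0,c_1,c_2,c_3)=(\frac3{20},\frac32,\frac32,3)$. So the formal limit is the Sawada--Kotera equation for $U=2V$. However,
\begin{equation}\label{pi}
\omega(\pi+k)=ck+k^3+O(k^5),\qquad q(\pi+k_1,k_2)=-k_1+O(|k|^3).
\end{equation}
Hence $\alpha(\pi)=\gamma(\pi)=0$ and $\beta(\pi)=1/2$, and (P3) fails.

\begin{theorem}\label{t3}
There is a real $V_0\in C_c^\infty(\mathbb R)$ with the following property. For every $s>7/2$, equation \eqref{seven} has solutions such that $V^\ep(0)\to V_0$ in $H^s$, but $\|V^\ep(\tau_\ep)\|_{H^s}\to\infty$ for some $\tau_\ep\to0$.
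\end{theorem}

\begin{proof}
Let $\varphi(x)=e^{x/2}\cos(\frac{\sqrt3}2x+\frac\pi3)$ for $x\le0$ and $\varphi(x)=e^{-x}$ for $x\ge1$. Both pieces solve $\varphi'''+\varphi=0$. Since $\varphi(0)>\varphi(1)$ and $\varphi'(0),\varphi'(1)<0$, we can join them smoothly with $\varphi'<0$ on $[0,1]$. Put $V_0=-(\varphi'''+\varphi)/(2\varphi')$ on $[0,1]$ and $V_0=0$ elsewhere. Then $V_0\in C_c^\infty$ and
\[
-\varphi'''-2V_0\varphi'=\varphi.
\]
Define
\[
v_n^0=\ep^2V_0(\ep(n+ct)),\qquad w_n^0=(-1)^ne^{\ep^3t}\varphi(\ep(n+ct)),\qquad \mathcal M=i\omega(D)+2Q(v^0,\cdot).
\]
In this proof, norms without a subscript refer to $\ell^2$. By (P2) and \eqref{pi},
\[
\|v^0_t-\cF(v^0)\|\le C\ep^{13/2},\qquad \|w^0_t-\mathcal Mw^0\|\le C\ep^{9/2}e^{\ep^3t}.
\]
The difference operator $\mathcal M$ would be skew-adjoint for constant $v^0$, and $v^0_{n+1}-v^0_n=O(\ep^3)$. Hence $\|\mathcal M+\mathcal M^*\|\le C\ep^3$. In the ball $\|v-v^0\|\le\ep^{13/4}$ we have $\cF'(v)=\mathcal M+O(\ep^{13/4})$. The evolution from $t'$ to $t$ generated by any such operator has norm at most $e^{C_1\ep^3(t-t')}$, with a constant $C_1\ge2$.

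Put $\eta=1/(16C_1)$ and $t_\ep=2\eta\ep^{-3}\log(1/\ep)$, so that $e^{C_1\ep^3t_\ep}=\ep^{-1/8}$. Let $v^-$ and $v^+$ be the solutions with
\[
v^-(0)=v^0(0),\qquad v^+(0)=v^0(0)+\ep^{s+2+\eta}w^0(0).
\]
Both initial profiles tend to $V_0$ in $H^s$, since $\|v^+(0)-v^-(0)\|_s\le C\ep^\eta$. While the solutions stay in the ball, Duhamel's formula gives $\|v^\pm-v^0\|\le C\ep^{7/2}e^{C_1\ep^3t}$. For $t\le t_\ep$ this is $o(\ep^{13/4})$, so they stay in the ball up to $t_\ep$.

The difference $w=\ep^{-s-2-\eta}(v^+-v^-)$ therefore solves $w_t=(\mathcal M+O(\ep^{13/4}))w$, with $w(0)=w^0(0)$. Duhamel's formula gives
\[
\|w(t_\ep)-w^0(t_\ep)\|\le C\ep^{-1/4}e^{C_1\ep^3t_\ep}=o(\ep^{-1/2}).
\]
The part of $w^0(t_\ep)$ with $\pi/2\le|k|\le\pi$ has norm at least $C^{-1}\ep^{-1/2-2\eta}$. It follows that $\|v^+(t_\ep)-v^-(t_\ep)\|_s\ge C^{-1}\ep^{-\eta}$. For each $\ep$ we take the one of $v^\pm$ for which $\|v^\pm(t_\ep)\|_s$ is larger, and put $\tau_\ep=\ep^5t_\ep$.
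\end{proof}

Theorem \ref{t3} concerns the norm in which the data converge; it does not exclude convergence in a weaker norm. Its mechanism is that the envelope of a short wave is driven by the Sawada--Kotera Lax operator $\partial_x^3+U\partial_x$, which can have nonzero real eigenvalues. The seven-point member of \eqref{fam} has the same resonance $k=\pi$, but there $\beta(\pi)=0$ by \eqref{abg}, and the solutions converge.

\end{document}
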